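\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Bry}{\operatorname{Bry}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Curvature decay of noncollapsed 4d steady solitons}
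\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete, non-Ricci-flat, four-dimensional gradient steady Ricci soliton with bounded curvature and bounded Nash entropy has curvature tending to zero at infinity if and only if its potential is proper, and we find the sharp rate. No symmetry and no sign of the curvature are assumed. When $\Ric\ge0$, the only such soliton without curvature decay is the product of the Bryant soliton with a line.
\end{abstract}

\maketitle

\section{Introduction and main results}

A gradient steady Ricci soliton is a Riemannian manifold $(M,g)$ with a function $f$ such that
\[
 \Ric+\nabla^2f=0.
\]
It generates an eternal Ricci flow, and such flows model Type II singularities. All solitons in this paper are complete, connected and not Ricci-flat, and are scaled so that $R+|\nabla f|^2=1$. We write $r$ for the distance from a fixed point. A $4d$ steady soliton that arises as a singularity model has bounded Nash entropy by Perelman's monotonicity formula, and bounded curvature by \cite{CFSZ20}. Noncollapsed examples include the Bryant soliton $\Bry^4$, the product $\Bry^3\times\R$, Lai's family \cite{Lai24}, and Appleton's solitons \cite{App17}, whose sectional curvatures take both signs.

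Hebbar and \v Se\v sum \cite{HS26} left open whether the curvature of a noncollapsed, positively curved $4d$ steady soliton must decay at infinity. Han, Hebbar and \v Se\v sum \cite{HHS26} proved that it does, with the sharp rate $r^{-1}\log r$, assuming $\sec\ge0$, $\Ric>0$, a critical point of $f$, and $\Z_2\times O(3)$ symmetry. Building on Fang's $O(3)$-symmetry theorem \cite{F26a}, Deng \cite{Den26} removed the last two assumptions and classified the noncollapsed $4d$ steady solitons with $\sec\ge0$; see also \cite{F26b}. Xiao \cite{Xia26} obtained the decay for $O(n-1)$-symmetric solitons with $\sec\ge0$ in higher dimensions. These results all rest on nonnegative sectional curvature, which $4d$ singularity models need not have.

Our first result requires no sign condition and no symmetry. The role of the edges in \cite{HHS26} is played by the set
\[
 \cG:=\{2|\Ric|^2\le\tfrac34R^2\},
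\]
which on $\Bry^3\times\R$ is a tube around the line of tips.

\begin{theorem}[Curvature decay]\label{thm:main}
Let $(M^4,g,f)$ be a gradient steady Ricci soliton with bounded curvature and bounded Nash entropy. Then $|\Rm|\to0$ at infinity if and only if $f$ is proper. In that case the asymptotic cone is a ray, and one of the following holds.
\begin{enumerate}[(a)]
\item The level sets of $f$ are asymptotically round, and $rR\to\frac32$ at infinity.
\item We have
\[
 \limsup_{r\to\infty}\frac{rR}{\log r}=1,\qquad
 \limsup_{d(x,\cG)\to\infty}\frac{R(x)\,d(x,\cG)^2}{\log d(x,\cG)}=8.
\]
\end{enumerate}
\end{theorem}

Alternative (a) is the case treated by Bamler, Chow, Deng, Ma and Zhang \cite{BCDMZ22}. When the Ricci curvature is nonnegative, no assumption on $f$ is needed.

\begin{theorem}[Nonnegative Ricci curvature]\label{thm:ricci}
Let $(M^4,g,f)$ be a gradient steady Ricci soliton with bounded curvature and $\Ric\ge0$ that is $\kappa$-noncollapsed on all scales. Then either $(M,g)$ is isometric to $\Bry^3\times\R$ up to scaling, or $f$ is proper, $|\Rm|\to0$ at infinity, and the conclusions of Theorem~\ref{thm:main} hold.
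\end{theorem}

By Cao and Cui \cite{CC20}, a $4d$ steady soliton with $\Ric>0$ and a critical point of $f$ has bounded curvature. So both the sectional curvature assumption and the symmetry can be deleted from the decay theorem of \cite{HHS26}.

\begin{corollary}
If $(M^4,g,f)$ is a $\kappa$-noncollapsed gradient steady Ricci soliton with $\Ric>0$ and $f$ has a critical point, then $|\Rm|\to0$ at infinity and \textup{(a)} or \textup{(b)} holds.
\end{corollary}

We do not prove that $\Bry^3\times\R$ is the only exception when the Ricci curvature changes sign. By Theorem~\ref{thm:main}, any other exception has a nonproper potential, and Proposition~\ref{prop:dichotomy}(L) describes its cylindrical region.

The division into a neutral and an unstable mode, and the matching of the cylindrical region with a Bryant cap, go back to \cite{ABDS22,MMS26}. Bamler and Lai \cite{BL26} proved such a dichotomy for general asymptotically cylindrical ancient flows, using a harmonic map heat flow gauge. We do not use their results. We need estimates that hold at every cylindrical point, up to the caps, and we derive them directly from the curvature tensor.

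\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:setting} describes the region where $R$ is small; the proof is in Appendix~\ref{app}. In Section~\ref{sec:modes} we define a radius function from the largest eigenvalue of the curvature operator. We show that its first two axial derivatives control the whole deviation from the cylinder and satisfy an approximate ODE along each gradient line. This replaces the symmetry and the concavity used in earlier work. In Section~\ref{sec:neutral} we show that the level sets close up when the neutral mode dominates. In Section~\ref{sec:linear} we show that otherwise $f$ is not proper, and that $M$ then contains a line if $\Ric\ge0$.

\section{Setting and preliminaries}\label{sec:setting}

Throughout, $(M^4,g,f)$ is as in Theorem~\ref{thm:main}; we do not assume that $f$ is proper. Recall that $R>0$. Put $\rho=-f$ and $\Sigma_s=\{\rho=s\}$. Let $\Psi_t$ be the flow of $\nabla\rho$. We call $x_t:=\Psi_t(x)$, $t\ge0$, the \emph{trajectory} of $x$, and a prime denotes the derivative along $\nabla\rho$. The associated Ricci flow is $g(t)=\Psi_{-t}^*g$. Thus following a trajectory means going backward in time, and the heat operator $\Box$ of the flow, with Uhlenbeck's trick, corresponds to $-L$, where
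\[
 L:=\Delta+\nabla_{\nabla\rho}.
\]
Let $\cR$ be the curvature operator, normalized so that its diagonal entries in an orthonormal basis $e_i\wedge e_j$ are the sectional curvatures $R_{ijji}$. We use the standard identities
\begin{gather}
 L\rho=1,\quad LR=-2|\Ric|^2,\quad L\cR=-2(\cR^2+\cR^\#),\quad
 \Rm(\cdot,\cdot,\cdot,\nabla\rho)=\pm d^\nabla\!\Ric,\label{eq:id}\\
 L\,dw=d\,Lw,\qquad L\nabla\vartheta=\nabla L\vartheta-2\Rm(\nabla\vartheta).\label{eq:comm}
\end{gather}
Here $w$ is a function, $\vartheta$ is a one-form, and $\Rm(S)_{ij}=R_{iklj}S_{kl}$.

\begin{proposition}\label{prop:structure}
We have $\inf R=0$ and
\begin{equation}\label{eq:deriv}
 |\nabla^k\Rm|\le C_kR^{1+k/2},\qquad |\nabla R^{-1/2}|+|(R^{-1})'|\le C.
\end{equation}
If $R(x_i)\to0$, then the flows rescaled by $R(x_i)$ and based at $x_i$ subconverge smoothly to $N^3\times\R$, where $N$ is a $\kappa$-solution. The level sets of $\rho$ converge to the slices $N\times\{\mathrm{pt}\}$.
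\end{proposition}

The proof is in Appendix~\ref{app}. For earlier dimension reduction results under sign conditions, see \cite{CDM22,CMZ25}.

By Brendle \cite{Bre20}, a noncompact $3d$ $\kappa$-solution is a finite quotient of the round cylinder or a Bryant soliton. A compact one has positive curvature and becomes round at its singular time \cite{Ham82}. The asymptotic soliton of a $3d$ $\kappa$-solution that is not round is a quotient of the cylinder \cite{Per02,Per03}.

Next, \eqref{eq:deriv} and \cite[Lemma~8.3]{Per02} give the following. If $t_0\ge0$ and $R(x_t)\le3/(t+t_0)$ for $t>0$, then at time $-t$, in the barrier sense,
\begin{equation}\label{eq:boxd}
 \Box\,d(x,\cdot)\ge-C(t+t_0)^{-1/2}\qquad\text{where }d(x,\cdot)\ge(t+t_0)^{1/2}.
\end{equation}
Any two such trajectories satisfy
\begin{equation}\label{eq:dist}
 d(x_t,w_t)\le d(x,w)+C\sqrt t.
\end{equation}

\begin{lemma}\label{lem:close}
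Suppose that a trajectory meets $\Sigma_s$ in a compact component $\Sigma_s^\circ$ for all large $s$, and that $\max_{\Sigma^\circ_s}R\to0$. Then $\rho$ is proper, $\Sigma_s=\Sigma_s^\circ$ for large $s$, $|\Rm|\to0$ and $\rho/r\to1$. If also $\operatorname{diam}\Sigma_s=o(s)$, the asymptotic cone is a ray.
\end{lemma}
\begin{proof}
The flow of $\nabla\rho/|\nabla\rho|^2$ identifies the $\Sigma^\circ_s$, $s\ge s_0$, with one another. Their union is closed and noncompact, and has compact boundary. Since $M$ has only one end \cite{MW11}, its complement is bounded. The remaining assertions follow from \eqref{eq:deriv} and $|\nabla\rho|\to1$.
\end{proof}

\section{Dichotomy of modes}\label{sec:modes}

\subsection{The cylindrical region}
Define
\[
 \eta_k:=\sum_{j=1}^kR^{-1-j/2}|\nabla^j\Rm|,\qquad\eta:=\eta_2,\qquad
 \cC_\epsilon:=\{\eta<\epsilon,\ 2|\Ric|^2>\tfrac56R^2\}.
\]
Each $\eta_k$ is bounded. For small $\epsilon$ we have $(R^{-1})'=R^{-2}(2|\Ric|^2+\Delta R)\ge\frac12$ on $\overline{\cC_\epsilon}$, and hence
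\begin{equation}\label{eq:Reta}
 R\le C\eta_1^2\qquad\text{on }\overline{\cC_\epsilon}.
\end{equation}

\begin{lemma}\label{lem:stable}
\begin{enumerate}[(1)]
\item If $x_i\in\overline{\cC_{\epsilon_i}}$ and $\epsilon_i\to0$, every limit in Proposition~\ref{prop:structure} is a finite quotient of $\sph^2\times\R^2$.
\item For each small $\epsilon$ there is $\delta>0$ such that every trajectory starting in $\overline{\cC_\delta}$ stays in $\cC_\epsilon$, and $\eta\to0$ along it.
\end{enumerate}
\end{lemma}

Part (2) is a form of neck stability; compare \cite{KL17,HS26}.

\begin{proof}
(1) At the base point of $N$ we have $\nabla^2\Ric=0$. By the Ricci identity, $N$ is Einstein at that point or has a vanishing sectional curvature there. The first case gives $2|\Ric|^2=\frac23R^2$ and is excluded. In the second, $N$ is a quotient of the cylinder. In particular, for small $\epsilon$ the ratio $2|\Ric|^2/R^2$ is close to $1$ on $\overline{\cC_\epsilon}$. So $\eta=\epsilon$ on $\partial\cC_\epsilon$, and $\frac12\le(R^{-1})'\le2$ on $\overline{\cC_\epsilon}$.

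(2) Suppose that the trajectory of $x_i$ stays in $\overline{\cC_\epsilon}$ up to time $T_i$. It suffices to show that $\eta((x_i)_{T_i})\to0$ if either $\eta(x_i)\to0$ or $T_iR(x_i)\to\infty$. If $T_iR(x_i)$ is bounded, this follows from (1). If $T_iR(x_i)\to\infty$, rescale by $T_i^{-1}$, apply Proposition~\ref{prop:structure} at $(x_i)_{\beta T_i}$, and let $\beta\to0$. We obtain a $\kappa$-solution on $(-\infty,0)$ with a worldline along which $R\to\infty$ and $2|\Ric|^2\ge\frac56R^2$ as $t\to0$. It is neither compact nor a Bryant soliton. So it is a quotient of the cylinder, as required.
\end{proof}

\begin{proposition}\label{prop:round}
If $\cC_\epsilon$ is empty for some $\epsilon$, then $f$ is proper, $|\Rm|\to0$, the asymptotic cone is a ray, and Theorem~\ref{thm:main}\textup{(a)} holds.
\end{proposition}
\begin{proof}
Every limit $N$ is round, since otherwise its asymptotic soliton would produce points of $\cC_\epsilon$. So wherever $R$ is small, the component of the level set is compact and almost round, and $(R^{-1})'=\frac23+o(1)$. Apply Lemma~\ref{lem:close} to the trajectory of such a point.
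\end{proof}

From now on all the sets $\cC_\epsilon$ are nonempty.

\subsection{Equations for the radius function}
We work on $\cC_\epsilon$ with $\epsilon$ small. The largest eigenvalue $K$ of $\cR$ is simple. Let $\omega$ be a unit eigenform, and set
\[
 u:=\frac1{2K},\qquad E:=\cR-K\,\omega\otimes\omega,\qquad n:=\frac{\nabla\rho}{|\nabla\rho|},\qquad\theta:=\frac{*(n\wedge\omega)}{|n\wedge\omega|}.
\]
On a cylinder, $2u$ is the square of the radius. The forms $\omega$ and $\theta$ are defined up to sign. We identify vectors with one-forms. Let $V=\{n,\theta\}^\perp$, with metric $g_V$ and area form $\omega_V$. Define
\[
 p:=\langle du,\theta\rangle,\qquad\alpha:=-\langle dp,\theta\rangle,\qquad P:=\sqrt{1+p^2},\qquad y:=\frac P{\sqrt u}.
\]
The functions $y$ and $\alpha$ measure the linear mode and the neutral mode.

For tensor fields on $\cC_\epsilon$, the notation $T=O(\eta^ju^\beta)$ includes derivatives. It means that for every $k$ there are $l$ and $C$ with $|\nabla^kT|\le C\eta_l^ju^{\beta-k/2}$. By \eqref{eq:Reta}, $u^{-1/2}=O(\eta)$. We use this repeatedly.

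\begin{lemma}\label{lem:algebra}
We have $du=O(\eta u^{1/2})$, $\nabla\theta=O(\eta u^{-1/2})$, $E=O(\eta u^{-1})$, and
\begin{gather}
 \cR(n\wedge\cdot)=O(\eta^2u^{-1}),\qquad\omega=\pm\omega_V+O(\eta^2),\qquad\nabla n=\frac{g_V}{2u}+O(\eta^2u^{-1/2}),\label{eq:n}\\
 Ln=O(\eta^2u^{-1}),\qquad L\theta=O(\eta^2u^{-1}),\label{eq:Ltheta}\\
 Lu=1+\frac{2|du|^2}u-2u|\nabla\omega|^2+4u^2\langle E^\#\omega,\omega\rangle+O(\eta^3)=1+O(\eta^2).\label{eq:Lu}
\end{gather}
\end{lemma}
\begin{proof}
Since $K$ and $\omega$ are smooth functions of $\cR$, we have $du=O(\eta u^{1/2})$ and $\nabla\omega=O(\eta u^{-1/2})$. Also $\nabla n=O(u^{-1})$. The last identity in \eqref{eq:id} gives $\cR(n\wedge\cdot)=O(\eta u^{-3/2})$. Pairing this with $\omega$ gives $\omega(n,\cdot)=O(\eta^2)$. Hence $\theta$ is well defined, $\omega=\pm\omega_V+O(\eta^2)$ and $\nabla\theta=O(\eta u^{-1/2})$. The Ricci identity for $\theta$ gives $\cR(\theta\wedge\cdot)=O(\eta u^{-1})$. Therefore $E=O(\eta u^{-1})$ and $\nabla^2\rho=\Ric=Kg_V+O(\eta u^{-1})$. This proves \eqref{eq:n}.

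Because $[\omega,\omega]=0$, the operator $(\omega\otimes\omega)\#B$ annihilates $\omega$ for every symmetric $B$. Thus $(L\cR)\omega=-2K^2\omega-2E^\#\omega$. Apply $L$ to the equation $\cR\omega=K\omega$. The component orthogonal to $\omega$, together with $\langle L\omega,\omega\rangle=-|\nabla\omega|^2$, gives $L\omega=O(\eta^2u^{-1})$. The component along $\omega$ gives
\[
 LK=-2K^2-2\langle E^\#\omega,\omega\rangle+2\sum_k\langle(K-E)\nabla_k\omega,\nabla_k\omega\rangle,
\]
which yields \eqref{eq:Lu}. Finally, $L\,d\rho=0$, and \eqref{eq:Ltheta} follows by the product rule.
\end{proof}

The remaining modes are measured by
\[
 Z_1:=du|_V,\qquad Z_2:=d\alpha,\qquad Z_3:=\nabla\theta-\frac p{2u}g_V,\qquad
 \zeta:=u^{-1/2}|Z_1|+u^{1/2}(|Z_2|+|Z_3|),
\]
where $Z_1$ is extended by zero on $V^\perp$. Note that $\zeta\le C\eta_3$.

\begin{lemma}\label{lem:Z}
We have $Lp=O(\eta^2u^{-1/2})$, $L\alpha=O(\eta^2u^{-1})$, and
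\begin{gather}
 LZ_1=O(\eta^2u^{-1/2}),\quad LZ_2=O(\eta^2u^{-3/2}),\quad LZ_3+2\Rm(Z_3)=O(\eta^2u^{-3/2}),\label{eq:Z}\\
 \tr_VZ_3=O(\eta^2u^{-1/2}).\label{eq:trace}
\end{gather}
\end{lemma}
\begin{proof}
For any function $w$, \eqref{eq:comm} gives
\begin{equation}\label{eq:product}
 L\langle dw,\theta\rangle=\langle dLw,\theta\rangle+2\langle\nabla^2w,\nabla\theta\rangle+\langle dw,L\theta\rangle.
\end{equation}
Taking $w=u$ and then $w=p$ gives the first two claims. The equations for $Z_1$ and $Z_2$ follow in the same way, since $Lg_V=O(\eta^2u^{-1})$. For $Z_3$, use \eqref{eq:comm} and note that $L(p/2u)=-p/2u^2+O(\eta^2u^{-3/2})$ and $2\Rm(g_V)=g_V/u+O(\eta u^{-1})$.

View $\cR$ as a $\Lambda^2$-valued two-form. It is closed by the second Bianchi identity, and $\langle\cR,\omega\rangle=K\omega$. As $\nabla\omega\perp\omega$, we get $d(K\omega)=\langle E\wedge\nabla\omega\rangle=O(\eta^2u^{-3/2})$. Evaluating on $\theta$ and an orthonormal basis of $V$ gives $\langle dK,\theta\rangle+K\tr_V\nabla\theta=O(\eta^2u^{-3/2})$. This is \eqref{eq:trace}.
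\end{proof}

In the next lemma, $O(\mu u^\beta)$ denotes a term bounded by $(\eta^2+\zeta)u^\beta$ in the sense above, with scale-invariant derivatives of the $Z_j$ also allowed in the bound. Let $\Pi$ be the orthogonal projection of $\Lambda^2$ onto $\theta\wedge V$.

\begin{lemma}\label{lem:recover}
We have
\begin{gather}
 du=d\rho+p\theta+O(\mu u^{1/2}),\qquad dp=-\alpha\theta+O(\mu),\qquad E=\frac\alpha{2u}\Pi+O(\mu u^{-1}),\label{eq:du}\\
 u'=1+\alpha+O(\mu),\qquad p'=O(\mu u^{-1/2}),\qquad\alpha'=O(\mu u^{-1}),\label{eq:prime}\\
 y\le C\eta_1,\qquad|\alpha|\le C\eta,\qquad\eta\le C(y+|\alpha|)+O(\mu).\label{eq:compare}
\end{gather}
\end{lemma}
\begin{proof}
We have $\langle du,\nabla\rho\rangle=Lu-\Delta u=1+O(\eta)$. This gives the formula for $du$. It also gives $P\le C|du|$, so $y\le C\eta_1$. Differentiating, $\nabla^2u=dp\otimes\theta+O(\mu)$. The symmetry of the Hessian then gives the formula for $dp$. Consequently $\nabla^2\theta=-\frac\alpha{2u}\theta\otimes g_V+O(\mu u^{-1})$, and the Ricci identity and \eqref{eq:n} determine $E$. The equations \eqref{eq:prime} follow from $w'=Lw-\Delta w$. The bound for $\alpha$ is immediate. For the last inequality, differentiate $\cR=K\omega_V\otimes\omega_V+\alpha K\Pi+O(\mu u^{-1})$ twice and use the formulas for the derivatives of $u$, $n$ and $\theta$.
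\end{proof}

\subsection{Estimates on the remaining modes}
Let $x_i\in\cC_{\epsilon_i}$ with $\epsilon_i\to0$. Rescale the flows by $u(x_i)^{-1}$, pass to a subsequence, and pull all tensors back to the universal cover $\sph^2\times\R^2$ of the limit. Let $\tau\ge1$ be the time remaining until extinction. Then $u\to\tau$, and the spheres have radius $\sqrt{2\tau}$. Let $\xi$ be the distance from the base point divided by $\sqrt\tau$.

\begin{lemma}\label{lem:liouville}
Let $\mu_i>0$. Suppose that, uniformly on compact sets, $\eta_k^2=o(\mu_i)$ for all $k$ and $\limsup\zeta/\mu_i\le C\tau^{1/4}e^{C\xi}$. Then $Z_j/\mu_i\to0$ locally smoothly for $j=1,2,3$.
\end{lemma}
\begin{proof}
By \eqref{eq:Z} and interior estimates, the tensors $Z_j/\mu_i$ subconverge to solutions of
\[
 \Box X_1=0,\qquad\Box X_2=0,\qquad\Box X_3=2\Rm(X_3),
\]
with $|X_1|\le C\tau^{3/4}e^{C\xi}$ and $|X_2|+|X_3|\le C\tau^{-1/4}e^{C\xi}$.

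A nonnegative subsolution of the heat equation that is bounded by $C\tau^{-\beta}e^{C\xi}$, with $\beta>0$, vanishes. Indeed, integrate it against the heat kernel at time $\tau$ and let $\tau\to\infty$. Hence $X_2=0$. Similarly, expand a solution of $\Box X=0$ in eigentensors of the rough Laplacian of the unit sphere. A coefficient with eigenvalue $\lambda$ is $\tau^{\lambda/2}$ times a solution of the heat equation on $\R^2$. So if $|X|\le C\tau^{3/4}e^{C\xi}$, then all coefficients with $\lambda\ge2$ vanish.

By \eqref{eq:trace}, $X_3=\varphi\,\omega_V+S$ with $S$ orthogonal to $g_V$ and $\omega_V$. On the cylinder, $2\Rm(\omega_V)=\omega_V/\tau$, and $\Rm$ is nonpositive on such tensors $S$. Thus $|S|$ is a subsolution and $S=0$. The function $\tau\varphi$ solves the heat equation, so it is constant on each sphere. The skew part of $Z_3$ is $\frac12d\theta$, whose integral over a sphere is zero. Hence $\varphi=0$.

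The form $X_1$ is tangent to the spheres. The eigenvalues on one-forms are $1,5,\dots$, and the first eigenspace consists of the conformal Killing fields. So it remains to show that $X_1$ is orthogonal to these on each sphere. Work on a piece $\sph^2\times(-1,1)$ of a level set of $\rho$, and let $O(\cdot)$ refer to $C^k$ norms there. Since $d\theta=O(\eta)$ and $H^1(\sph^2)=0$, we can write $\theta=dz+O(\eta)$. A level surface $S_i$ of $z$ converges to the given sphere. Its tangent planes are $O(\eta)$-close to $V$, and its second fundamental form in $M$ is $O(\eta)$. As $\omega$ is an eigenform, the Gauss curvature of $S_i$ is $K_{S_i}=K+O(\eta^2)$. By uniformization, any conformal Killing field $Y$ of the limit sphere is a limit of conformal Killing fields $Y_i$ of $S_i$. The Kazdan--Warner identity \cite{BE87} states that $\int_{S_i}Y_i(K_{S_i})=0$. Therefore $\int_{S_i}Z_1(Y_i)=O(\eta^2)=o(\mu_i)$, and $\int X_1(Y)=0$.
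\end{proof}

\begin{proposition}\label{prop:harnack}
There are $\epsilon,A,C>0$ such that for all $x\in\cC_\epsilon$, $w\in M$ and $t\ge0$,
\[
 \eta_1(w)\le C\eta(x)\,\tau^{1/8}e^{A\xi},\qquad\text{where}\quad\tau=1+\frac t{u(x)},\quad\xi=\frac{d(w,x_t)}{\sqrt{\tau u(x)}}.
\]
\end{proposition}
\begin{proof}
Let $m(x)$ be the supremum of $\eta_1(w)\tau^{-1/8}e^{-A\xi}$ over $w$ and $t$. Since $\eta_1$ is bounded, it is attained at some $(w,t)$. We first show that $\xi\le C$ there. Put $T=\tau u(x)$. By Lemma~\ref{lem:stable}, $R(x_t)\le3/T$. Along a minimizing geodesic from $w$ to $x_t$, maximality gives $\eta_1\le Ce^{-A\ell/\sqrt T}$ at distance $\ell$ from $w$. Since $|\nabla R^{-1/2}|\le C\eta_1$, we get
\[
 |R^{-1/2}(w)-R^{-1/2}(x_t)|\le CA^{-1}\sqrt T.
\]
Fix $A$ so large that this implies $R(w)\le4/T$. From $\Box|\nabla\Rm|\le CR|\nabla\Rm|$ and \eqref{eq:deriv} we have $\Box\log\eta_1\le CR+2|\nabla\log\eta_1|^2$. If $\xi\ge1$, then \eqref{eq:boxd} gives, at the maximum,
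\[
 0\le T\,\Box\big(\log\eta_1-A\xi-\tfrac18\log\tau\big)\le C+2A^2+CA-\tfrac12A\xi.
\]
Hence $\xi\le C$.

Suppose now that $m(x_i)/\eta(x_i)\to\infty$. Then $\eta(x_i)\to0$, and by Lemma~\ref{lem:stable}, $\eta\to0$ uniformly along the trajectories. Let $(w_i,t_i)$ be the maximum points, with corresponding values $\tau_i$, and put $\mu_i=\eta_1(w_i)\ge m(x_i)$. Take the cylindrical limit based at $(x_i)_{t_i}$. In it $w_i$ stays at bounded distance, so $\mu_i\to0$. In the variables of this limit,
\begin{equation}\label{eq:growth}
 \limsup\eta_1/\mu_i\le\tau^{1/8}e^{A\xi}\qquad\text{for }\tau>\lim\tau_i^{-1}.
\end{equation}
Interior estimates for the linear equation $\Box\nabla\Rm=\Rm*\nabla\Rm$ give the same bound for each $\eta_k$, up to a constant. So Lemma~\ref{lem:liouville} applies, starting from any time in this range or from $x_i$ itself if $\tau_i$ is bounded. Thus the terms $O(\mu)$ in Lemma~\ref{lem:recover} are $o(\mu_i)$. By \eqref{eq:prime}, along the base worldline
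\[
 y/\mu_i\to y_0\tau^{-1/2},\qquad\alpha/\mu_i\to\alpha_0
\]
for some constants $y_0,\alpha_0$. They are not both zero, for otherwise \eqref{eq:du} and \eqref{eq:compare} would give $\eta_1(w_i)=o(\mu_i)$.

If $\tau_i$ is bounded, \eqref{eq:compare} gives $\eta(x_i)\ge C^{-1}\mu_i$, a contradiction. If $\tau_i\to\infty$, then \eqref{eq:growth} holds for all $\tau>0$. Since $y\le C\eta_1$, we get $y_0\tau^{-1/2}\le C\tau^{1/8}$. Integrating $dp=-\alpha\theta+o(\mu_i)$ over a distance $\sqrt\tau$, we also get $|\alpha_0|\le C\tau^{1/8}$. Letting $\tau\to0$ gives $y_0=\alpha_0=0$, again a contradiction.
\end{proof}

By interior estimates, it follows that $\eta_k\le C_k\eta$ on $\cC_\epsilon$. Likewise, in any cylindrical limit based at points $x_i$,
\begin{equation}\label{eq:harnack}
 \limsup\eta_k/\eta(x_i)\le C_k\tau^{1/8}e^{A\xi}.
\end{equation}

\begin{proposition}\label{prop:improve}
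Let $\epsilon$ be small.
\begin{enumerate}[(1)]
\item On $\cC_\epsilon$, Lemma~\ref{lem:recover} holds with $\eta^2$ in place of $\mu$. Moreover $Z_2,Z_3=O(\eta^2u^{-1/2})$.
\item If a function $w$ on $\cC_\epsilon$ satisfies $dw=O(u^{-1/2})$ and $dLw=O(\eta^ju^{-3/2})$ with $1\le j\le3$, then $dw=O(\eta^ju^{-1/2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\zeta/\eta^2$ is unbounded. Then the finite numbers $\sup_{\cC_\epsilon}\zeta/(\eta^2+i^{-1})$ tend to infinity. Choose $x_i$ realizing half of the supremum, and put $\mu_i=\zeta(x_i)$. Then $\eta(x_i)\to0$ and $\eta(x_i)^2=o(\mu_i)$. By \eqref{eq:harnack} and the choice of $x_i$, the hypotheses of Lemma~\ref{lem:liouville} hold. Its conclusion contradicts $\zeta(x_i)=\mu_i$. So $\zeta\le C\eta^2$. The bounds on derivatives follow from \eqref{eq:Z}, Proposition~\ref{prop:harnack} and interior estimates.

(2) Repeat the argument with $u^{1/2}|dw|/(\eta^j+i^{-1})$. The limit is a nonzero solution of $\Box X=0$ with $|X|\le C\tau^{j/8-1/2}e^{C\xi}$. This is impossible, because $j/8<1/2$.
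\end{proof}

\subsection{The dichotomy}
Inserting these estimates into \eqref{eq:Lu} gives
\begin{equation}\label{eq:Lu2}
 Lu=1+\frac{1+p^2}u+\alpha^2+O(\eta^3).
\end{equation}
Indeed, up to cubic errors, $|du|^2=P^2$, $\ |\nabla\omega|^2=|\nabla n|^2+|\nabla\theta|^2=P^2/2u^2$, and $\langle E^\#\omega,\omega\rangle=(\alpha/2u)^2$. Applying \eqref{eq:product} twice, we get
\[
 Lp=-\frac{2p\alpha}u+O(\eta^3u^{-1/2}),\qquad L\alpha=-\frac{2\alpha^2}u+O(\eta^3u^{-1}).
\]
Thus $dL\alpha=O(\eta^3u^{-3/2})$, and Proposition~\ref{prop:improve}(2) gives $\Delta\alpha=O(\eta^3u^{-1})$. So along a trajectory in $\cC_\epsilon$, with $\sigma=\log u$ as parameter,
\begin{equation}\label{eq:ode}
 \Big|\frac{dP}{d\sigma}\Big|\le C\eta^2\sqrt u,\qquad\frac{dy}{d\sigma}=-\frac y2+O(\eta^2),\qquad\frac{d\alpha}{d\sigma}=-2\alpha^2+O(\eta^3),\qquad\eta\asymp y+|\alpha|.
\end{equation}

Fix a small $\epsilon$, and then a small $\delta$ as in Lemma~\ref{lem:stable}(2). Consider a trajectory starting in $\overline{\cC_\delta}$. Where $y=|\alpha|$, the derivative of $y-|\alpha|$ is negative. So the trajectory consists of a \emph{first phase}, where $y>|\alpha|$, followed by a \emph{second phase}, where $y\le|\alpha|$. Either may be empty. In the first phase $y$ decays at least like $e^{-\sigma/4}$. Hence for $\sigma_0<\sigma_1$ in that phase,
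\begin{equation}\label{eq:phase1}
 P(\sigma_1)=P(\sigma_0)\big(1+O(y(\sigma_0))\big),\qquad\alpha(\sigma_1)=\alpha(\sigma_0)+O(y(\sigma_0)^2).
\end{equation}
In the second phase $\alpha\ne0$ and
\begin{equation}\label{eq:phase2}
 \frac d{d\sigma}\frac1\alpha=2+O(|\alpha|).
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Exactly one of the following holds.
\begin{itemize}
\item[\textup{(N)}] Along every trajectory starting in $\overline{\cC_\delta}$, eventually $y\le\alpha$, and $\alpha\sim1/(2\log u)$.
\item[\textup{(L)}] There is $b\ge0$ such that on $\cC_\delta$,
\[
 \eta\le Cu^{-1/2},\qquad\alpha=O(u^{-1}),\qquad|p|=b+O(u^{-1/2}).
\]
\end{itemize}
\end{proposition}
\begin{proof}
Recall that $\eta\to0$ and $u\sim t$ along each trajectory. If there is a second phase, \eqref{eq:phase2} gives $\eta\asymp\alpha\sim1/(2\log t)$. If there is none, \eqref{eq:phase1} shows that $|p|$ has a finite limit $b$, that $P\asymp\sqrt{1+b^2}$ and $|\alpha|\le Cy^2$ on the whole trajectory, and that $\eta=O(t^{-1/2})$.

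By \eqref{eq:dist}, any two trajectories are within distance $C\sqrt t$ at large times $t$. By \eqref{eq:harnack} their values of $\eta$ are then comparable, so they are of the same type. Suppose that no trajectory has a second phase. Then $|dp|\le|\alpha|+C\eta^2=O(t^{-1})$ along a minimizing geodesic joining the two points, so $b$ is the same for all trajectories. Finally, integrate $p'=O(u^{-3/2})$ to infinity.
\end{proof}

\section{The neutral mode forces curvature decay}\label{sec:neutral}

In this section we assume (N). Fix a trajectory starting in $\cC_\delta$, and let $q_s$ be its point on $\Sigma_s$. Put $\alpha_*=1/(2\log s)$. At $q_s$ we have $u\sim s$ and $y\le\alpha\sim\alpha_*$. All terms $o(\cdot)$ refer to $s\to\infty$.

\begin{lemma}\label{lem:profile}
Uniformly for $x\in\Sigma_s\cap\overline{\cC_\delta}$ with $d(x,q_s)\le4\sqrt{s\log s}$ and $s/\log^2s\le u(x)\le2s$, we have at $x$
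\begin{equation}\label{eq:profile}
 \alpha=(1+o(1))\alpha_*+O(y^2),\qquad u+(1+O(y))\,p^2\log s=s+o(s).
\end{equation}
\end{lemma}
\begin{proof}
Follow $x$ and $q_s$ for time $T=s\log s$. By \eqref{eq:dist}, $x_T$ lies in a ball $B$ of radius $C\sqrt T$ about $(q_s)_T$. On $B$ we have $u\sim T$, and $\eta\le C\alpha_*$ by \eqref{eq:harnack}. Since $d\alpha=O(\eta^2u^{-1/2})$, also $\alpha\sim\alpha_*$ on $B$. By \eqref{eq:du}, the function
\[
 G:=u-\rho+\frac{P^2}{2\alpha_*}
\]
satisfies $dG=p(1-\alpha/\alpha_*)\theta+O(\alpha_*^2\sqrt T)=o(\alpha_*\sqrt T)$ on $B$. As $\alpha_*T=s/2$,
\begin{equation}\label{eq:G}
 G(x_T)=G((q_s)_T)+o(s).
\end{equation}

Between $x$ and $x_T$, the parameter $\sigma$ increases by at most $4\log\log s$. Integrate backward from $x_T$. By \eqref{eq:phase2}, $\alpha\sim\alpha_*$ on the part of this segment in the second phase. There $P$ changes by $O(\alpha_*^2\sqrt T)$, by \eqref{eq:ode}. Together with \eqref{eq:phase1}, this gives on the whole segment
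\[
 \alpha=(1+o(1))\alpha_*+O(y^2),\qquad P^2\le C\alpha_*^2T\le\frac{Cs}{\log s},
\]
and $P(x_T)=(1+O(y(x)))P(x)+O(\alpha_*^2\sqrt T)$. In particular the first claim holds. Next,
\[
 (u-\rho)'=\alpha+O(\eta^2)=(1+o(1))\alpha_*+O(P^2/u),
\]
and the integral of $P^2/u$ over the segment is $O(s\log\log s/\log s)=o(s)$. Hence
\[
 G(x_T)=u(x)-s+\tfrac s2+(1+O(y(x)))P(x)^2\log s+o(s).
\]
For $x=q_s$ the right side is $\frac s2+o(s)$. Now \eqref{eq:G} gives the second claim.
\end{proof}

\begin{proposition}\label{prop:neutral}
Under \textup{(N)}, $f$ is proper, $|\Rm|\to0$, the asymptotic cone is a ray, and Theorem~\ref{thm:main}\textup{(b)} holds.
\end{proposition}
\begin{proof}
\emph{The neck.} Starting at $q_s$, follow an integral curve of $\theta$, for either choice of sign. It lies in $\Sigma_s$. Let $z$ be its arclength, and set
\[
 X=\frac z{\sqrt{s\log s}},\qquad U=\frac us,\qquad Q=p\sqrt{\frac{\log s}s}.
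\]
Continue as long as the curve is in $\cC_\delta$, $X<3$ and $\log^{-2}s<U<2$. Initially $U=1+o(1)$ and $Q=o(1)$. Since $du/dz=p$ and $dp/dz=-\alpha$, Lemma~\ref{lem:profile} gives
\begin{equation}\label{eq:UQ}
 \frac{dU}{dX}=Q,\qquad\frac{dQ}{dX}=-\frac12+o(1)+O\Big(\frac{Q^2}U\Big),\qquad U+(1+O(y))Q^2=1+o(1).
\end{equation}
Fix a small $\beta>0$. On $\{U\ge\beta\}$ we have $y\to0$, and $(U,Q)$ is uniformly Lipschitz. Any limit satisfies $dQ/dX=-\frac12$ almost everywhere. This follows from the first and third equations where $Q\ne0$, and from the second where $Q=0$. Thus
\begin{equation}\label{eq:parabola}
 U=1-\tfrac14X^2+o(1),\qquad Q=-\tfrac12X+o(1)
\end{equation}
until $U=\beta$. Afterwards the third equation keeps $Q\le-\frac12$. So $U$ decreases, and the curve stops before $X$ has increased by a further $2\beta$. On this last part $Q^2/(U\log s)\le y^2\le C\delta^2$, so $U$ cannot reach $\log^{-2}s$. Therefore the curve stops at a point $x^s\in\partial\cC_\delta$, with $X=2+o(1)$. There $\eta=\delta$, so $y\asymp\delta$ by \eqref{eq:profile}, and
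\[
 u(x^s)\asymp\frac s{\delta^2\log s}.
\]

\emph{The caps.} Apply Proposition~\ref{prop:structure} at $x^s$. Traversed backward, our curve converges to a curve of infinite length in $N$ along which $u$ grows at least linearly. So $\inf R=0$ on a time slice of $N$, and $N$ is a Bryant soliton. On a Bryant soliton with tip curvature $R_0$, the direction $\theta$ is radial and $p^2R_0\to1$ at infinity. Along our curve, \eqref{eq:UQ} gives $p^2=(1+O(y)+o(1))s/\log s$, and $y\to0$ at infinity in $N$. Hence the scalar curvature at the tip of this cap is
\[
 (1+o(1))\frac{\log s}s.
\]

Each point of the two curves has a neighborhood of radius $100\sqrt u$ in $\Sigma_s$ that is close to a quotient of the cylinder, with $\theta$ almost axial. Take the intrinsic balls of radius $10\sqrt u$ about these points, together with two large Bryant caps containing the endpoints. The union is open and closed in $\Sigma_s$, so it is a compact component. Its diameter is $O(\sqrt{s\log s})$. Outside the caps, $R\le C\delta^2s^{-1}\log s$. So the maximum of $R$ on this component is $(1+o(1))s^{-1}\log s$. Lemma~\ref{lem:close} now gives every assertion except the second limit in (b).

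\emph{The distance to $\cG$.} We adapt the corresponding argument of \cite{HHS26}. The set $\cG\cap\Sigma_s$ lies in the caps and contains their tips. Write $d=d(\cdot,\cG)$. Where $U\ge\beta$, \eqref{eq:parabola} gives
\[
 Rd^2\le\Big(\frac{(2-X)^2}{1-X^2/4}+o(1)\Big)\log s\le(4+o(1))\log s.
\]
Where $U\le\beta$, the rest of the curve has length at most $2U\sqrt{s\log s}$. So there, and in the caps, $Rd^2\le C\beta\log s+C_\delta$. Thus $Rd^2\le(4+o(1))\log s$ on $\Sigma_s$. Moreover $Rd^2\to0$ where $d\le s^{1/2-\beta}$. Letting $\beta\to0$ shows that the upper limit is at most $8$.

A shortest path from $q_s$ to $\cG$ stays in levels $(1+o(1))s$. On its part where $\beta\le u/s\le1-\beta$, \eqref{eq:du} and \eqref{eq:profile} give $|du|^2=(1-u/s+o(1))s/\log s$. Since $\int_0^1(1-U)^{-1/2}dU=2$, we get $d(q_s,\cG)=(2+o(1))\sqrt{s\log s}$. As $R(q_s)\sim1/s$, the ratio $Rd^2/\log d$ tends to $8$ along $q_s$.
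\end{proof}

\section{The linear mode and proofs of the main theorems}\label{sec:linear}

In this section we assume (L), and constants may depend on $b$. For large $u_0$ put
\[
 \cU:=\{x\in\cC_\delta:u(x)\ge u_0\}.
\]
Since $\eta<\delta/2$ on $\cU$, this set is closed in $M$, has smooth boundary $\{u=u_0\}$, and is invariant under $\Psi_t$ for $t\ge0$. On $\cU$ we have
\begin{equation}\label{eq:lin}
 du=d\rho+p\theta+O(u^{-1/2}),\qquad u'=1+O(u^{-1}).
\end{equation}
In particular $|du|\le C$. So by \eqref{eq:dist}, any two trajectories in $\cU$ are eventually joined by a geodesic in $\cU$. Hence $\cU\cong\partial\cU\times[0,\infty)$ is connected.

\subsection{The potential is not proper}

\begin{proposition}\label{prop:linear}
Under \textup{(L)}, all high level sets of $\rho$ are noncompact, and $R$ does not tend to zero at infinity. If $b=0$, then for some constant $W_\infty$,
\begin{equation}\label{eq:W}
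 u-\log u=\rho+W_\infty+O(u^{-1/2})\qquad\text{on }\cU.
\end{equation}
\end{proposition}
\begin{proof}
Every high level set meets $\cU$. If $b>0$, then $|p|\ge b/2$ on $\cU$. So along an integral curve of $\theta$, the function $u$ tends to infinity in one direction and reaches $u_0$ in the other. Both claims follow.

Let $b=0$ and $W=u-\log u-\rho$. Then $dW=O(u^{-1/2})$, and \eqref{eq:Lu2} gives $LW=O(u^{-3/2})$. Proposition~\ref{prop:improve}(2) with $j=1$ gives $dW=O(u^{-1})$. Hence $W'=LW-\Delta W=O(u^{-3/2})$, and $W$ converges along each trajectory. By \eqref{eq:dist} and $dW=O(u^{-1})$, the limit does not depend on the trajectory. This proves \eqref{eq:W}.

For large $s$ it follows that $\Sigma_s\cap\cU$ is a union of components of $\Sigma_s$, on which $R\sim1/s$. Suppose that one of them is compact, and move it by the flow of $\nabla\rho/|\nabla\rho|^2$. The logarithmic derivative of its volume element is $(R-\Ric(n,n))/|\nabla\rho|^2\sim1/s$. So its volume is $s^{1+o(1)}$. But Lemma~\ref{lem:stable}(1) shows that the volume is at least $C^{-1}s^{3/2}$. Hence these components are noncompact, and $R$ is bounded below on each of them.
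\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:round}, \ref{prop:dichotomy}, \ref{prop:neutral} and~\ref{prop:linear}.
\end{proof}

\subsection{Splitting when the Ricci curvature is nonnegative}
Assume now that (L) holds and $\Ric\ge0$. Then $\rho$ is convex. So $\Psi_t$ does not decrease lengths for $t\ge0$, the speed $|\nabla\rho|$ is nondecreasing along trajectories, and
\begin{equation}\label{eq:convex}
 \rho(x)-\rho(w)\le|\nabla\rho|(x)\,d(x,w)\qquad\text{for all }x,w\in M.
\end{equation}

\begin{lemma}\label{lem:width}
The distance to $\cU$ is bounded on $M$.
\end{lemma}
\begin{proof}
Suppose that $d(w,\cU)=D$ is large, and let $x\in\partial\cU$ be a nearest point. The ball $B=B(x,3D)$ contains $B(w,D)\subset M\setminus\cU$. By \eqref{eq:lin} it also contains $B(x_D,C^{-1}D)\subset\cU$. Volume comparison and Buser's isoperimetric inequality \cite{Bus82} give
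\[
 \operatorname{Area}(\partial\cU\cap B)\ge C^{-1}D^{-1}\Vol B.
\]
Flow $\partial\cU\cap B$ by $\Psi_t$ for $0\le t\le D$. The resulting map is injective, and $\nabla\rho$ is uniformly transverse to $\partial\cU$. The Jacobian of $\Psi_t$ is $\exp\int_0^tR\ge C^{-1}t^{1/4}$. Hence $\Vol B(x,4D)\ge C^{-1}D^{1/4}\Vol B$. Volume comparison now bounds $D$.
\end{proof}

\begin{lemma}\label{lem:b>0}
If $b>0$, then $M$ contains a line.
\end{lemma}
\begin{proof}
Put $a=b/\sqrt{1+b^2}$. By \eqref{eq:lin}, the restriction of $\rho$ to the complete hypersurface $\{u=u_1\}\subset\cU$ has gradient of length $a+O(u_1^{-1/2})$. Let $w$ run down one of its gradient lines in \eqref{eq:convex}, and then let $u_1\to\infty$. This gives $|\nabla\rho|\ge a$ on $M$.

The same estimate shows that $\rho$ fibers the connected manifold $\partial\cU$ over $\R$, so the fibers are connected. On cylindrical limits, suitable rescalings of $u-u_0$ and $\rho$ converge to independent affine functions on $\R^2$. So the fibers are compact when $u_0$ is large. By Lemma~\ref{lem:width}, $\Sigma_0\setminus\cU$ is therefore bounded.

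Take points of $\partial\cU$ with $\rho\to\infty$, and flow them backward to $\Sigma_0$. A subsequence of the resulting points converges to a point $o$ whose trajectory never enters the interior of $\cU$. Thus $o_t$ stays at bounded distance from $\partial\cU$. Let $a_+\ge a$ be the limit of $|\nabla\rho|(o_t)$.

We claim that for $x,w\in\partial\cU$ with $d=d(x,w)\to\infty$,
\begin{equation}\label{eq:slope}
 |\rho(x)-\rho(w)|\le(a+o(1))\,d.
\end{equation}
The function $h=\rho-(1-a^2)u$ satisfies $|dh|=a+O(u^{-1/2})$ and $h'=a^2+O(u^{-1})$ on $\cU$. Hence
\[
 \rho(x)-\rho(w)=h(x_t)-h(w_t)+O(\log t).
\]
Take $t=\Lambda d$ with $\Lambda$ a large constant. By \eqref{eq:dist}, a minimizing geodesic from $x_t$ to $w_t$ has length at most $(1+o(1))d$. It stays in $\{u\ge t/4\}$, because $|du|\le C$. This proves \eqref{eq:slope}.

Since $\rho(o_t)\sim a_+^2t$ and $d(o,o_t)\le a_+t$, \eqref{eq:slope} gives $a_+\le a$. So $|\nabla\rho|=a$ on the entire orbit of $o$. For $t_1<t_2$, \eqref{eq:convex} now gives $d(o_{t_1},o_{t_2})\ge a(t_2-t_1)$. This is the length of the orbit segment, so the orbit is a line.
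\end{proof}

\begin{lemma}\label{lem:b=0}
If $b=0$ and $M$ is simply connected, then $M$ contains a line.
\end{lemma}
\begin{proof}
By \eqref{eq:W} and Lemma~\ref{lem:width}, we can fix a large $s$ with $\{\rho\ge s\}\subset\cU$. The totally convex set $\Omega=\{\rho\le s\}$ lies within bounded distance of $\Sigma=\Sigma_s$. Given $x,w\in\Sigma$, put $t=\Lambda(1+d(x,w))$ with $\Lambda$ large. By \eqref{eq:dist}, a minimizing geodesic from $x_t$ to $w_t$ stays in $\{\rho>s\}$. Projecting it to $\Sigma$ along trajectories does not increase its length. Thus $\Sigma$ is connected, and $d_\Sigma(x,w)\le C(1+d(x,w))$. So $\Sigma$ and $\Omega$ are quasi-isometric.

The orientable manifold $\Sigma$ is complete and noncompact, and at each point it is close to a quotient of the cylinder. Gluing necks as in \cite[Appendix]{MT07} shows that $\Sigma$ is diffeomorphic to $\sph^2\times\R$ or to $\R\mathbb P^3\setminus\{\mathrm{pt}\}$. In the first case $\Omega$ has two ends, so it contains a line.

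In the second case $H_1(\Sigma)=\Z_2$. Let $S$ be the minimum set of $\rho$. The flow gives $M\setminus S\cong\Sigma\times\R$, so $S$ is not empty. It is noncompact, since $\rho$ is convex and not proper. By analyticity, every geodesic segment in the totally convex set $S$ extends within $S$. Hence $S$ is a totally geodesic submanifold without boundary \cite[Theorem~1.6]{CG72}. The gradient flow of the convex function $\rho$ deformation retracts $M$ onto $S$, so $S$ is simply connected. If $\dim S=1$, then $M\setminus S$ is simply connected. If $\dim S=2$, then $S\cong\R^2$, $M$ is contractible, and $H_1(M\setminus S)=\Z$. If $\dim S=3$, then $M\setminus S$ is disconnected. Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Bounded curvature implies $|\Rm|\le CR$ by \cite[Theorem~1.3]{CMZ21}. For steady solitons with this bound and $\Ric\ge0$, $\kappa$-noncollapsing is equivalent to bounded entropy \cite[Theorem~1.13]{MZ21}. So Theorem~\ref{thm:main} applies to $M$ and to its universal cover $\widetilde M$.

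If $f$ is not proper, then neither is its lift, and $\widetilde M$ satisfies (L). By Lemmas~\ref{lem:b>0} and~\ref{lem:b=0} and the splitting theorem, $\widetilde M=N^3\times\R$. The factor $N$ is a nonflat noncollapsed steady soliton, so it is a Bryant soliton \cite{Bre13}. A nontrivial deck transformation would translate the line of tips, and $M$ would then be collapsed at infinity. Hence $M=\Bry^3\times\R$.
\end{proof}

\appendix
\section{The region of small curvature}\label{app}

We prove Proposition~\ref{prop:structure}. Let $\nu_{x;\tau}$ be the conjugate heat kernel measure based at $(x,0)$, taken at time $-\tau$. Let $\cN_x(\tau)\le0$ be its Nash entropy, which is nonincreasing in $\tau$ and uniformly bounded by assumption. Let $r_{\Rm}(x)$ be the largest $\lambda$ such that $|\Rm|\le\lambda^{-2}$ on $B(x,\lambda)\times[-\lambda^2,0]$. We use the following results of Bamler; see \cite[Appendix~A]{Bam21} for the noncompact setting. The first three are from \cite{Bam20a}, and the last is from \cite[Theorems~2.5, 2.18, 2.46]{Bam20c}.

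\begin{enumerate}[(B1)]
\item We have $|\cN_x(\tau)-\cN_w(\tau)|\le Cd(x,w)/\sqrt\tau$. More generally, moving the base point by a bounded amount in space-time changes the entropy by $o(1)$ as $\tau\to\infty$.
\item The variance of $\nu_{x;\tau}$ is at most $C\tau$, and $d_{W_1}(\nu_{x;\tau},\nu_{w;\tau})\le d(x,w)$.
\item The flow is $\kappa$-noncollapsed. There is $\epsilon_0>0$ such that $\cN_x(\lambda^2)\ge-\epsilon_0$ implies $r_{\Rm}(x)\ge\epsilon_0\lambda$.
\item If $\cN_{x_i}(\lambda_i^2\tau)\to W$ for all $\tau>0$, then the flows rescaled by $\lambda_i^{-2}$ subconverge to a gradient shrinking soliton with entropy $W$ on an orbifold with isolated singularities. The convergence is smooth away from the singularities.
\end{enumerate}

The splitting argument in the next lemma comes from \cite{BCDMZ22}.

\begin{lemma}\label{lem:shrinker}
If $\lambda_i\to\infty$ in \textup{(B4)}, the limit is $\R^4$ or a smooth finite quotient of $\sph^3\times\R$ or $\sph^2\times\R^2$. In particular, only finitely many values of $W$ occur. If $W<0$ and $d(x_i,w_i)=O(\lambda_i)$, then $\lambda_i^2R(w_i)\to\infty$.
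\end{lemma}
\begin{proof}
In the rescaled metric, $\rho/\lambda_i$ has Hessian $\lambda_i^{-1}\Ric$, and the length of its gradient tends to $1$ on the regular part. So the limit carries a parallel unit vector field. This rules out isolated orbifold points, and the shrinker splits off a line. The classification of $3d$ shrinkers \cite{CCZ08} gives the list.

If $W<0$, the limit has $R\ge1/\tau$ at time $-\tau$. Since $\Box R\ge0$, we have $R(w_i)\ge\int R\,d\nu_{w_i;\lambda_i^2\tau}$. By (B2), $\liminf\lambda_i^2R(w_i)\ge1/(2\tau)$ for every $\tau>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Lemma~\ref{lem:shrinker} at a fixed point gives $\inf R=0$.

\emph{Step 1: derivative estimates.} Suppose that $R(x_i)r_{\Rm}(x_i)^2\to0$. The entropy is monotone and bounded. So along a subsequence, (B4) applies at some scales $\lambda_i$ with $r_{\Rm}(x_i)\ll\lambda_i\ll R(x_i)^{-1/2}$. Bounded curvature gives $\lambda_i\to\infty$, and (B3) gives $W<0$. This contradicts Lemma~\ref{lem:shrinker}. Hence $r_{\Rm}\ge C^{-1}R^{-1/2}$, and \eqref{eq:deriv} follows from Shi's estimates.

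\emph{Step 2: local limits have nonnegative curvature.} If $R(x_i)\to0$, the rescaled flows converge on a small parabolic neighborhood, and $n$ converges to a parallel field. Suppose that $\liminf_{R\to0}\lambda_{\min}(\cR)/R=-\gamma<0$. Then some such limit satisfies $\cR+\gamma R\ge0$, with equality at the base point. Let $k_1\ge k_2\ge k_3$ be the eigenvalues of the $3d$ factor there, so that $k_1>0>k_3$. On the null direction, the reaction term in the evolution of $\cR+\gamma R$ is a positive multiple of
\[
 k_1^2(k_2-k_3)+k_2^2(k_1-k_3)>0.
\]
This contradicts the maximum principle.

Given a sequence with $R(x_i)\to0$, pass to a subsequence and define its \emph{entropy} as
\[
 \lim_{\tau\to\infty}\lim_{i\to\infty}\cN_{x_i}(\tau/R(x_i)).
\]
By Lemma~\ref{lem:shrinker}, this takes finitely many values. Call the sequence \emph{tame} if, for every $D$, the ratio $R/R(x_i)$ is uniformly bounded on the intrinsic balls of radius $DR(x_i)^{-1/2}$ about $x_i$ in the level sets. By the bound on $(R^{-1})'$, the time-zero slices of a tame sequence subconverge to a complete product $N\times\R$ with $\sec\ge0$.

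\emph{Step 3: if all sequences of entropy at least $W$ are tame, then the proposition holds for them.} We follow \cite[\S12.1]{Per02}; see also \cite[\S52]{KL08}. By (B1), diagonal sequences formed from points of a limit flow again have entropy at least $W$, so they are tame.

We first show that each complete time slice $N$ of a limit has bounded curvature. Otherwise, rescale at points of $N$ where $R\to\infty$. By Toponogov's theorem the limit is $N^2\times\R$. If $N^2$ were noncompact, tameness would give $Rd^2\to\infty$ on it, and rescaling at infinity would split off another line. That limit would be flat with $R=1$. So $N^2$ is compact, and high Busemann level sets of $N$ have components of arbitrarily small diameter. This is impossible, because Sharafutdinov's retraction maps high level sets onto a fixed lower one without increasing distances.

By \eqref{eq:deriv}, the limit therefore exists on a maximal interval $(-T,0]$, with bounded curvature on compact subintervals. Suppose that $T<\infty$. Hamilton's Harnack inequality gives $R\le C/(t+T)$, and hence $\partial_td_t\ge-C(t+T)^{-1/2}$. With $d_t$ the distance from the base point, the function $R+(1+d_t^2)^{1/2}+C(t+T)^{1/2}$ is then a proper supersolution of the heat equation. Its minimum is nondecreasing in $t$. So at each time there is a point of bounded curvature at bounded distance. By tameness the limit extends to a complete slice at time $-T$. This slice has bounded curvature, so the limit extends further, a contradiction. Thus $T=\infty$, and $N$ is a $\kappa$-solution.

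\emph{Step 4: all sequences are tame.} Otherwise, take a sequence $x_i$ that is not tame and has the largest possible entropy $W$. Rescale by $R(x_i)$. After passing to a subsequence, there is a first radius $D$ at which the curvature blows up on the level sets, say at points $w_i$. The open balls of radius $D$ converge to a manifold with $\sec\ge0$. It contains a minimizing geodesic $\gamma:(0,D]\to B(x_\infty,D)$, parametrized by the distance $d$ from the missing limit of the $w_i$.

Let $\cN(\tau)$ be the limit of the rescaled entropies at $w_i$. Then $\cN(\infty)=W$ by (B1), and $W_0:=\cN(0+)<0$ by (B3). If $W_0=W$, Lemma~\ref{lem:shrinker} applies at $w_i$ at unit scale and contradicts $R(x_i)=1$. So $W_0>W$. Applying the lemma at scales $d\to0$ along diagonal sequences gives
\[
 d^2R(\gamma(d))\to\infty\qquad\text{as }d\to0.
\]
By (B1) and monotonicity, diagonal sequences approximating $\gamma(d)$ with $d\to0$ have entropy at least $W_0$. By the choice of $W$ and Step~3, they converge to $\kappa$-solutions. These contain a line, so they are cylinders over $\sph^2$ or $\R\mathbb P^2$.

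Hence for $d\le2d_0$, the point $\gamma(d)$ is the center of a neck of radius $o(d)$, and these necks form a tube $H$. In particular $\Vol(H\cap B(\gamma(d),d))=o(d^3)$. A shortest path cannot cross a neck twice. So shortest paths from $\gamma(d)$ to a fixed small ball about $\gamma(d_0)$ exist and stay in $H$. Bishop--Gromov comparison along these paths gives $\Vol(H\cap B(\gamma(d),d))\ge C^{-1}d^3$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{BCDMZ22}

\bibitem[ABDS22]{ABDS22} S.~Angenent, S.~Brendle, P.~Daskalopoulos, and N.~\v Se\v sum, \emph{Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow}, Comm. Pure Appl. Math. \textbf{75} (2022), 1032--1073.

\bibitem[App17]{App17} A.~Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, arXiv:1708.00161.

\bibitem[Bam20a]{Bam20a} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

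\bibitem[Bam20b]{Bam20c} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[Bam21]{Bam21} R.~H. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

\bibitem[BCDMZ22]{BCDMZ22} R.~H. Bamler, B.~Chow, Y.~Deng, Z.~Ma, and Y.~Zhang, \emph{Four-dimensional steady gradient Ricci solitons with $3$-cylindrical tangent flows at infinity}, Adv. Math. \textbf{401} (2022).

\bibitem[BL26]{BL26} R.~H. Bamler and Y.~Lai, \emph{Cylindrical Ricci flows and the PDE--ODI principle}, arXiv:2611.29246.

\bibitem[BE87]{BE87} J.-P. Bourguignon and J.-P. Ezin, \emph{Scalar curvature functions in a conformal class of metrics and conformal transformations}, Trans. Amer. Math. Soc. \textbf{301} (1987), 723--736.

\bibitem[Bre13]{Bre13} S.~Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. \textbf{194} (2013), 731--764.

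\bibitem[Bre20]{Bre20} S.~Brendle, \emph{Ancient solutions to the Ricci flow in dimension 3}, Acta Math. \textbf{225} (2020), 1--102.

\bibitem[Bus82]{Bus82} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem[CCZ08]{CCZ08} H.-D. Cao, B.-L. Chen, and X.-P. Zhu, \emph{Recent developments on Hamilton's Ricci flow}, Surv. Differ. Geom. \textbf{12} (2008), 47--112.

\bibitem[CC20]{CC20} H.-D. Cao and X.~Cui, \emph{Curvature estimates for four-dimensional gradient steady Ricci solitons}, J. Geom. Anal. \textbf{30} (2020), 511--525.

\bibitem[CMZ21]{CMZ21} P.-Y. Chan, Z.~Ma, and Y.~Zhang, \emph{Hamilton--Ivey estimates for gradient Ricci solitons}, arXiv:2112.11025.

\bibitem[CMZ25]{CMZ25} P.-Y. Chan, Z.~Ma, and Y.~Zhang, \emph{Dimension reduction for positively curved steady solitons}, Ann. Global Anal. Geom. \textbf{67} (2025), Paper No.~20.

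\bibitem[CG72]{CG72} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem[CDM22]{CDM22} B.~Chow, Y.~Deng, and Z.~Ma, \emph{On four-dimensional steady gradient Ricci solitons that dimension reduce}, Adv. Math. \textbf{403} (2022).

\bibitem[CFSZ20]{CFSZ20} B.~Chow, M.~Freedman, H.~Shin, and Y.~Zhang, \emph{Curvature growth of some 4-dimensional gradient Ricci soliton singularity models}, Adv. Math. \textbf{372} (2020).

\bibitem[Den26]{Den26} Y.~Deng, \emph{Classification of four-dimensional $\kappa$-noncollapsed steady gradient Ricci solitons with nonnegative sectional curvature}, arXiv:2611.39905.

\bibitem[F26a]{F26a} H.~Fang, \emph{$O(3)$-symmetry of four-dimensional steady Ricci solitons}, arXiv:2610.36563.

\bibitem[F26b]{F26b} H.~Fang, \emph{Symmetry and uniqueness of four-dimensional steady Ricci solitons}, arXiv:2612.01639.

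\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[HHS26]{HHS26} D.~Han, A.~G. Hebbar, and N.~\v Se\v sum, \emph{Geometry of symmetric 4d steady solitons}, arXiv:2611.40481.

\bibitem[HS26]{HS26} A.~G. Hebbar and N.~\v Se\v sum, \emph{Asymptotic geometry of four-dimensional steady solitons}, arXiv:2603.21397.

\bibitem[KL08]{KL08} B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol. \textbf{12} (2008), 2587--2855.

\bibitem[KL17]{KL17} B.~Kleiner and J.~Lott, \emph{Singular Ricci flows I}, Acta Math. \textbf{219} (2017), 65--134.

\bibitem[Lai24]{Lai24} Y.~Lai, \emph{A family of 3D steady gradient solitons that are flying wings}, J. Differential Geom. \textbf{126} (2024), 297--328.

\bibitem[MMS26]{MMS26} Z.~Ma, H.~Mahmoudian, and N.~\v Se\v sum, \emph{Unique asymptotics of steady Ricci solitons with symmetry}, J. Eur. Math. Soc. (2026), arXiv:2311.09405.

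\bibitem[MZ21]{MZ21} Z.~Ma and Y.~Zhang, \emph{Perelman's entropy on ancient Ricci flows}, J. Funct. Anal. \textbf{281} (2021), arXiv:2101.01233.

\bibitem[MT07]{MT07} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. \textbf{3}, Amer. Math. Soc., 2007.

\bibitem[MW11]{MW11} O.~Munteanu and J.~Wang, \emph{Smooth metric measure spaces with non-negative curvature}, Comm. Anal. Geom. \textbf{19} (2011), 451--486.

\bibitem[Per02]{Per02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Per03]{Per03} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem[Xia26]{Xia26} Y.~Xiao, \emph{Scalar curvature estimates for noncollapsed gradient steady Ricci solitons with $O(n-1)$-symmetry}, arXiv:2612.05909.

\end{thebibliography}
\end{document}
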